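\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{\textbf{Dominating induced matchings and long claws:\\ a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A dominating induced matching of a graph is an induced matching whose vertices cover all edges.
Deciding whether one exists is NP-complete. Hertz, Lozin, Ries, Zamaraev and de Werra showed that
the problem becomes polynomial-time solvable when the long claw $S_{2,2,2}$ is forbidden as an
induced subgraph. Their proof uses nineteen forcing rules, eight reductions and nine graph
transformations. We prove the same theorem with three forcing rules, and modify the input only by
deleting vertices whose color is forced. The rules partition the graph into triangles and stars.
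One lemma about triangles then reduces the problem to finding a matching of maximum weight.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the {\sc dominating induced matching} problem, also called
{\sc efficient edge domination}. We use its formulation as a coloring problem. A coloring of the
vertices of a graph in black and white is \textit{feasible} if the white vertices are pairwise
nonadjacent and each black vertex has exactly one black neighbor, called its \textit{mate}.
The edges joining mates form a dominating induced matching, and every dominating induced matching
arises in this way.

The problem is NP-complete \cite{GSSH93}, even for planar bipartite graphs \cite{LKT02}.
Let $S_{i,j,k}$ be the tree made of three paths of lengths $i,j,k$ with a common end.
Thus $S_{1,1,1}$ is the claw, and $S_{2,2,2}$ is known as the \textit{long claw}.
Cardoso, Korpelainen and Lozin \cite{CKL11} solved the problem for claw-free graphs. They also showed
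that it stays NP-complete when finitely many induced subgraphs are forbidden, unless one of these
subgraphs has only components of the form $S_{i,j,k}$. Hertz, Lozin, Ries, Zamaraev and de Werra
\cite{HLRZW} conjectured that all the remaining cases are polynomial, and proved this for
$S_{2,2,2}$-free graphs. Polynomial algorithms are also known when the forbidden graph is
$S_{1,2,3}$ \cite{KLP14}, $S_{1,2,4}$ \cite{BM124} or $S_{2,2,3}$ \cite{BM223}. The last result,
due to Brandst\"adt and Mosca, extends the theorem on the long claw by combining the approach of
\cite{HLRZW} with an analysis of the distance levels of an edge.

We give a short proof of the theorem of \cite{HLRZW}. Most of the original proof is spent on bringing
the graph to a rigid form, in which the degrees are at most four and every vertex of degree four lies
in a triangle with two vertices of degree two. Each obstruction to this form needs its own rule or
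gadget, and each gadget must be shown not to create a long claw. We leave these obstructions in place.
Stars of any size turn out to be harmless. The triangles with a vertex of degree four form groups that
are easy to color, and each group is attached to at most two other triangles or stars. This is enough
for a reduction to matching. The only result that we use without proof is Edmonds' algorithm for
weighted matching.

Several ingredients come from earlier work. Forcing colors, deleting white vertices and finishing with
a matching problem is the scheme of \cite{HLRZW}; see also \cite{CKL11,KLP14}. Our rules merge and
extend parts of Lemmas 2.1 and 2.2 of \cite{HLRZW}, and the long claw in our Lemma~\ref{lem:key} is
the one that starts the case analysis in Lemma 5.2 of that paper (the numbers refer to its arXiv
version). We take the term ``excluded edge'' from \cite{BM223}. Replacing a strip by a weighted
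triangle, as in Lemma~\ref{lem:matching}, is a device from algorithms for the maximum weight
independent set problem \cite{FOS14,CPPT}.

\medskip
Section~\ref{sec:rules} presents the three rules, and Section~\ref{sec:irr} describes the graphs to
which none of them applies. Section~\ref{sec:solution} solves the problem for these graphs and proves
the theorem. Section~\ref{sec:conclusion} contains a remark on weights and an open question.

\medskip
For a vertex $v$ of a graph $G$, we write $N(v)$ for its set of neighbors, and $N[v]=N(v)\cup\{v\}$.
A \textit{neighbor} of a set $X$ of vertices is a vertex outside $X$ adjacent to a vertex of $X$, and
$G[X]$ is the subgraph induced by $X$. A graph is \textit{$S_{2,2,2}$-free} if none of its induced
subgraphs is a long claw. A matching is \textit{induced} if no other edge joins two of the vertices
that it covers. Cycles are not assumed to be induced. We identify a triangle with its vertex set.

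\section{Precoloring and forcing rules}\label{sec:rules}

A \textit{pair} $(G,B)$ consists of an $S_{2,2,2}$-free graph $G$ and a set $B$ of its vertices.
A \textit{completion} of $(G,B)$ is a feasible coloring of $G$ in which all vertices of $B$ are black.
The original problem is the case $B=\emptyset$.

\begin{definition}
A {\sc cell} of $(G,B)$ is a set of vertices which is a triangle or is equal to $N[u]$ for some
$u\in B$. An edge is {\sc excluded} if it has exactly one end in some cell, or if it lies on a cycle of
length four.
\end{definition}

\begin{lemma}\label{lem:basic}
In every completion of $(G,B)$,
\begin{itemize}
\item[(i)] each cell contains exactly two black vertices, and they are mates;
\item[(ii)] the ends of each excluded edge have different colors.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A triangle can have neither two white vertices nor three black ones. For $u\in B$, the black
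vertices of $N[u]$ are $u$ and its mate.

(ii) If the ends of an edge have the same color, then they are mates. By (i), a cell contains both of
them or neither. On a cycle of length four through this edge, the other two vertices would be white and
adjacent. So the edge is not excluded.
\end{proof}

The next definition describes what a completion looks like around a white vertex.

\begin{definition}
A {\sc witness} for a vertex $v$ is an induced matching of $G-v$ which covers $N(v)$, contains no
excluded edge of $(G,B)$, and has no edge disjoint from $N(v)$.
\end{definition}

\begin{lemma}\label{lem:witness}
If $v$ has a witness, then at most two of the edges at $v$ lie in no triangle. Whether $v$ has a witness
can be decided in polynomial time.
\end{lemma}

\begin{proof}
A witness is induced and covers $N(v)$, so it contains every edge of $G[N(v)]$. Each of its other edges
has exactly one end in $N(v)$, and these ends are precisely the neighbors $w$ of $v$ such that $vw$ lies
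in no triangle. Three of these other edges would induce a long claw together with $v$, so there are at
most two. To look for a witness, we try all ways of adding at most two edges to those of $G[N(v)]$.
\end{proof}

We use the following three rules.
\begin{itemize}
\item[(R1)] Suppose that two distinct cells $K$ and $L$ intersect. If $K\cap L$ is an independent set,
choose $v\in K\cap L$. Otherwise, choose $v$ in exactly one of $K,L$. Declare $v$ white.
\item[(R2)] If a vertex $v\notin B$ has no witness, declare $v$ black.
\item[(R3)] If a vertex $v\notin B$ lies on a cycle $v,v_1,v_2,v_3,v_4$ of length five in which
$v_1v_2$ and $v_3v_4$ are excluded, declare $v$ black.
\end{itemize}

\begin{lemma}\label{lem:rules}
In each of the three rules, $v$ has the declared color in every completion of $(G,B)$.
\end{lemma}

\begin{proof}
Fix a completion. In (R1), suppose that $K\cap L$ contains a black vertex. By
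Lemma~\ref{lem:basic}~(i), it also contains the mate of this vertex, and all other vertices of $K\cup L$
are white. Hence, if $K\cap L$ is independent, it is entirely white. If it is not independent, then it
does contain a black vertex, and the vertices lying in exactly one of $K,L$ are white.

In (R2), if $v$ were white, its neighbors would be black, and the edges joining them to their mates
would form a witness by Lemma~\ref{lem:basic}~(ii).

In (R3), if $v$ were white, then $v_1$ and $v_4$ would be black. By Lemma~\ref{lem:basic}~(ii), the
adjacent vertices $v_2$ and $v_3$ would both be white.
\end{proof}

When $v$ is declared black, we add it to $B$. When $v$ is declared white and $v\in B$, we stop, since
there is no completion. When $v$ is declared white and $v\notin B$, we replace $(G,B)$ by
$(G-v,\,B\cup N(v))$. In this last case, the completions of the old pair are exactly those of the new
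pair, extended by coloring $v$ white. Cells, excluded edges and witnesses always refer to the current
pair.

Each step takes polynomial time, keeps the graph $S_{2,2,2}$-free, and decreases the number of vertices
outside $B$. So the process ends after at most $|V(G)|$ changes of the pair.

\section{Irreducible pairs}\label{sec:irr}

\begin{definition}
A pair is {\sc irreducible} if none of the rules {\rm (R1), (R2), (R3)} applies to it.
\end{definition}

In an irreducible pair, the cells are pairwise disjoint and every vertex outside $B$ has a witness. The
restriction of such a pair to a connected component is again irreducible. Throughout this section,
\textit{$(G,B)$ is irreducible, and $G$ is connected and has a vertex of degree at least three}.

\begin{lemma}\label{lem:partition}
The cells form a partition of $V(G)$.
\end{lemma}

\begin{proof}
A vertex that lies in no cell is outside $B$ and in no triangle, so its degree is at most two by
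Lemma~\ref{lem:witness}. In particular, there is at least one cell. Suppose that the cells do not cover
$V(G)$. As $G$ is connected, some vertex $w$ lying in no cell has a neighbor $z$ in a cell. The edge
$wz$ is excluded. Let $v$ be the other neighbor of $w$ if there is one, and let $v=z$ otherwise. Every
edge of $G-v$ at $w$ is excluded, so $v$ has no witness. Hence $v\in B$, and $w$ lies in the cell
$N[v]$, a contradiction.
\end{proof}

A cell $N[u]$, with $u\in B$, which is not a triangle is disjoint from all triangles, and therefore
induces a star. We call such a cell a \textit{star}, $u$ its \textit{center}, and its other vertices its
\textit{leaves}. An edge between two different cells is a \textit{link}. All links are excluded.

\begin{lemma}\label{lem:links}
Every vertex is incident with at most two links, and a vertex of a star with at most one.
\end{lemma}

\begin{proof}
A link lies in no triangle and has no end in $B$, as otherwise its ends would share a cell. So an end
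$v$ of a link has a witness, and by Lemma~\ref{lem:witness} at most two edges at $v$ lie in no triangle.
If $v$ belongs to a star, then it is a leaf, and one of these edges joins it to the center.
\end{proof}

Call a cell \textit{heavy} if one of its vertices is incident with two links, and \textit{light}
otherwise. By Lemma~\ref{lem:links}, every heavy cell is a triangle. The following lemma is the main
step of the proof.

\begin{lemma}\label{lem:key}
Let $\{a,b,c\}$ be a triangle, and let $aw_1$, $aw_2$ and $bx$ be three distinct links. Then, for some
$i\in\{1,2\}$, either $x$ lies in the cell of $w_i$, or $xw_i$ is a link. Moreover, if the cell of $x$
is a triangle, then $ab$ is excluded.
\end{lemma}

\begin{proof}
We have $N(a)=\{b,c,w_1,w_2\}$. Being an end of a link, $a$ is outside $B$ and has a witness. As links
lie in no triangle, this witness has the form $\{bc,\,w_1u_1,\,w_2u_2\}$ with $u_1,u_2\notin N[a]$.
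It is an induced matching and $x$ is adjacent to $b$, so $x$ is none of $w_1,u_1,w_2,u_2$. In
particular, $x\notin N[a]$. The three paths
\[
a,b,x\qquad\qquad a,w_1,u_1\qquad\qquad a,w_2,u_2
\]
do not form an induced long claw. Therefore $x$ is adjacent to $w_i$ or to $u_i$ for some $i$.

If $x$ is adjacent to $w_i$, then the edge $xw_i$ lies inside a cell or is a link, as required. If $x$
is adjacent to $u_i$, then $u_i,w_i,a,b,x$ is a cycle in which $w_ia$ and $bx$ are excluded. Since (R3)
does not apply, $u_i\in B$, and the cell $N[u_i]$ contains both $x$ and $w_i$.

Finally, if the cell of $x$ is a triangle, then $x$ is adjacent to $w_i$ in both outcomes of the lemma.
So $ab$ lies on the cycle $a,b,x,w_i$ of length four.
\end{proof}

Let $H$ be the graph whose vertices are the cells, two cells being adjacent when a link joins them.
A \textit{cluster} is the vertex set of a connected component of the subgraph of $H$ induced by the
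heavy cells.

\begin{lemma}\label{lem:cluster}
Every cluster has at most two neighbors in $H$.
\end{lemma}

\begin{proof}
Call a nonempty set of heavy cells \textit{thin} if it induces a connected subgraph of $H$ and has at
most two neighbors in $H$.

We first show that every heavy cell belongs to a thin set. By Lemma~\ref{lem:links}, the links form
vertex-disjoint paths and cycles. Let $P$ be one of these with at least two edges, and call its vertices
of degree two \textit{inner}. Let $\mathcal X_P$ be the set of cells containing an inner vertex of $P$.
These cells are heavy, and every heavy cell belongs to some $\mathcal X_P$. The inner vertices induce a
connected subgraph of $P$, so $\mathcal X_P$ is connected in $H$.

Consider a cell $T\in\mathcal X_P$, with an inner vertex $a\in T$ and links $aw_1,aw_2$. By
Lemma~\ref{lem:key}, every link leaving $T$ ends in the cell of some $w_i$, or at a vertex joined to
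some $w_i$ by a link. In both cases it ends in a cell that meets $P$. A cell outside $\mathcal X_P$ that
meets $P$ contains one of the at most two ends of $P$. Hence $\mathcal X_P$ is thin.

Now let $\mathcal X$ be a maximal thin subset of a cluster $\mathcal C$, and suppose that
$\mathcal X\neq\mathcal C$. Then $\mathcal X$ has a neighbor $T\in\mathcal C$, and $T$ belongs to a thin
set $\mathcal Y\subseteq\mathcal C$. The set $\mathcal X\cup\mathcal Y$ is connected, and
$\mathcal X\not\subseteq\mathcal Y$ by maximality. So each of $\mathcal X,\mathcal Y$ has a neighbor in
the other, and hence at most one neighbor outside $\mathcal X\cup\mathcal Y$. Thus
$\mathcal X\cup\mathcal Y$ is thin, contrary to the choice of $\mathcal X$.
\end{proof}

\section{Solving the problem in $S_{2,2,2}$-free graphs}\label{sec:solution}

Let $(G,B)$ be as in Section~\ref{sec:irr}. Consider the spanning subgraph of $G$ formed by the links
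and the edges inside heavy cells, and call its connected components \textit{strips}. In this subgraph,
the vertices of light cells have degree at most one. So a strip is a single vertex, or a single link, or
consists of the cells of one cluster together with all links incident with them and the ends of these
links. By Lemma~\ref{lem:cluster},
\begin{equation}\label{eq:two}
\text{every strip meets at most two light cells.}
\end{equation}

Given a coloring, we say that a vertex of a light cell is \textit{marked} if it is a white vertex of a
triangle or a black leaf of a star. A coloring of a strip $S$ is \textit{admissible} if
\begin{itemize}
\item the vertices of $B$ in $S$ are black;
\item every excluded edge of $(G,B)$ that belongs to $S$ has ends of different colors;
\item every heavy cell in $S$ has exactly two black vertices;
\item every light cell has at most one marked vertex in $S$.
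\end{itemize}
The \textit{type} of such a coloring is the set of light cells that have a marked vertex in $S$.

\begin{lemma}\label{lem:glue}
A coloring of $G$ is a completion of $(G,B)$ if and only if its restrictions to the strips are
admissible and each light cell belongs to the type of exactly one of these restrictions.
\end{lemma}

\begin{proof}
When the vertices of $B$ are black, a light cell has exactly two black vertices if and only if it has
exactly one marked vertex. So the conditions are necessary by Lemma~\ref{lem:basic}.

Conversely, they imply that the vertices of $B$ are black and that every cell has exactly two black
vertices. A cell is a triangle or a star with a black center, so its two black vertices are adjacent
and its white vertices are pairwise nonadjacent. Every edge between cells is an excluded edge of a
strip, so its ends have different colors. Hence the coloring is feasible.
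\end{proof}

\begin{lemma}\label{lem:strip}
For every strip $S$, one can find in polynomial time all types of admissible colorings of $S$, together
with one coloring of each type.
\end{lemma}

\begin{proof}
By (\ref{eq:two}), an admissible coloring of $S$ has at most two marked vertices. We try all choices of
them. Since centers of stars are black, each choice fixes the colors of all vertices of $S$ in light
cells.

Let $D$ be the set of ends of those links of $S$ that join two heavy cells. Let $T$ be a heavy cell in
$S$, and let $a\in T$ be incident with two links. By the last assertion of Lemma~\ref{lem:key}, every
vertex of $D\cap T$ other than $a$ is joined to $a$ by an excluded edge. Since the heavy cells in $S$
form a cluster and links are excluded, any two vertices of $D$ are joined in $S$ by a path of excluded
edges. So the color of one vertex of $D$ determines the colors of all the others, and there are at most
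two colorings of $D$ to try.

A vertex that is still uncolored lies in a heavy cell, and all its links end in light cells, at vertices
already colored. We can therefore finish each heavy cell independently of the others, by testing its
three colorings with two black vertices, and then check whether the result is admissible.
\end{proof}

By Lemmas~\ref{lem:glue} and~\ref{lem:strip}, it remains to choose a type for each strip. This is an
instance of the following problem. Here $U$ is the set of light cells, $A_i$ is the set of those meeting
the $i$th strip, and $\mathcal F_i$ is the family of types of admissible colorings of that strip.

\medskip\noindent
\textbf{Problem A.} The input is a finite set $U$ and, for $i=1,\dots,m$, a set $A_i\subseteq U$ with
$|A_i|\le 2$ and a family $\mathcal F_i$ of subsets of $A_i$. Find, if possible, sets
$J_i\in\mathcal F_i$ such that every element of $U$ lies in $J_i$ for exactly one index $i$.

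\medskip
We use the theorem of Edmonds \cite{Edm65} that a matching of maximum total weight in a graph with
integer edge weights can be found in polynomial time. Parallel edges may be allowed, since only a
heaviest one among them matters.

\begin{lemma}\label{lem:matching}
Problem A can be solved in polynomial time.
\end{lemma}

\begin{proof}
For $J\subseteq A_i$, put $g_i(J)=|J|+1$ if $J\in\mathcal F_i$, and $g_i(J)=|J|$ otherwise. Call a
sequence of pairwise disjoint, possibly empty, sets $J_i\subseteq A_i$ a \textit{packing}. Every packing
satisfies
\[
\sum_{i=1}^m g_i(J_i)\le |U|+m,
\]
with equality exactly when it solves Problem A. So it suffices to maximize this sum over all packings.

Build a graph on $U$ and $m$ new vertices $z_1,\dots,z_m$. For each $i$ and each nonempty
$J\subseteq A_i$, add an edge of weight $g_i(J)-g_i(\emptyset)$. It joins $p$ to $z_i$ if $J=\{p\}$, and
$p$ to $q$ if $J=\{p,q\}$. Any two edges with the same index $i$ share an end. Two edges with different
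indices share an end exactly when their sets intersect. So the matchings of this graph correspond
bijectively to the packings, where $J_i=\emptyset$ if no edge of index $i$ is used. The weight of a
matching is $\sum_i g_i(J_i)$ minus the constant $\sum_i g_i(\emptyset)$. Hence a matching of maximum
weight gives an optimal packing.
\end{proof}

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm that, given an $S_{2,2,2}$-free graph, finds a dominating induced
matching or correctly reports that none exists.
\end{theorem}

\begin{proof}
Start with $B=\emptyset$ and apply (R1), (R2) and (R3) as long as possible. By
Section~\ref{sec:rules}, in polynomial time we either learn that the input has no feasible coloring, or
reach an irreducible pair. The completions of this pair, with the deleted vertices colored white, are
exactly the feasible colorings of the input. We treat each connected component separately.

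Suppose that the component is a path or a cycle. In a feasible coloring, a vertex of degree two and its
two neighbors include exactly one white vertex. So the colors of two adjacent vertices determine all
the others, and there are at most four colorings to test.

Otherwise, the component has a vertex of degree at least three. We compute its cells and strips, find
the types of each strip by Lemma~\ref{lem:strip}, and solve the resulting instance of Problem A by
Lemma~\ref{lem:matching}. By Lemma~\ref{lem:glue}, the component has a completion if and only if this
instance has a solution $J_1,\dots,J_m$. In that case, we obtain a completion by giving the $i$th strip
its stored coloring of type $J_i$, for every $i$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have solved the {\sc dominating induced matching} problem for $S_{2,2,2}$-free graphs with three
forcing rules and a weighted matching computation. The rules discard no solution, so the same algorithm
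finds a dominating induced matching of minimum weight when the edges have nonnegative integer weights.
Indeed, the matching has one edge in each cell, and in a light cell this edge is determined by the
marked vertex. Charge its weight to the strip containing the marked vertex, or to the strip containing
the cell if the cell is heavy. The procedure of Lemma~\ref{lem:strip} then finds the least cost $c_i(J)$
of each type $J\in\mathcal F_i$; put $c_i(J)=0$ for $J\notin\mathcal F_i$. It remains to replace
$g_i(J)$ by $Mg_i(J)-c_i(J)$ in Lemma~\ref{lem:matching}, where $M$ exceeds the total weight of the
graph.

The absence of a long claw was used only twice, in Lemmas~\ref{lem:witness} and~\ref{lem:key}, and the
rules themselves are sound in all graphs. It would be interesting to know whether witnesses of larger
radius lead to a similar decomposition of $S_{t,t,t}$-free graphs for $t\ge 3$. This would be a step
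toward the conjecture of \cite{HLRZW}.

\end{document}
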